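\documentclass[a4paper,12pt]{article}

\usepackage[top=2.5cm, left=2.5cm, right=2cm, bottom=2.5cm]{geometry}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\hC}{\widehat{C}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hh}{\tfrac{\hbar}{2}}

\begin{document}

\begin{center}
{\Large All-Loop Constraint Algebra and Disc Amplitude of\\[2mm]
Two-Dimensional Quadratic Gravity from $BF$ Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.25cm}

\begin{abstract}

The Polynomial $BF$ action of two-dimensional quadratic gravity has first-class
constraints with field-dependent structure functions. On the disc, its loop expansion
is Kontsevich's star product for a nonlinear Poisson structure.

We solve this expansion to all orders in $\hbar$, for an arbitrary potential. We prove
that the structure functions in the quantum Batalin-Fradkin-Vilkovisky charge receive
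no loop corrections. We then give a closed formula for the disc amplitude with any
number of boundary insertions of the Background field and of the quantum Casimir. For
quadratic gravity, the contribution of the compact leaves is the expansion of a finite
sum over unitary representations, with explicit masses and weights. We also determine
the exact boundary algebra of models with dynamical torsion.

\end{abstract}

\section{Introduction}

Jackiw-Teitelboim gravity is a gauge theory of Background Field ($BF$) type
\cite{Isler}, so its quantum theory is governed by a Lie algebra. Paszko and da Rocha
\cite{Paszko} added a polynomial interaction to the $SO(3)$ action and obtained gravity
with an $R^{2}$ term. Valc\'arcel \cite{Val} showed that the constraints of this
Polynomial $BF$ action remain first-class, but close with a structure function that
depends on the Background field. He constructed the classical BRST charge and wrote the
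Batalin-Fradkin-Vilkovisky (BFV) amplitude as a functional integral, which was left
unevaluated. A Faddeev-Jackiw analysis was later given in \cite{Cabrera}. It is natural
to ask whether the structure function survives quantization, and what the amplitudes
are.

Like all two-dimensional dilaton theories \cite{GKV}, the model is a Poisson sigma
model \cite{Ikeda,SS}. Its Dirac quantization on the circle leads to an integrality
condition on symplectic leaves \cite{SS}, and its bulk effective action in a temporal
gauge is the classical one \cite{KLV}. Partition functions have been computed for
linear Poisson structures \cite{HS}, and the nonlinear boundary charges have been
quantized canonically in \cite{FM}. The path integral with boundary insertions is
harder. Cattaneo and Felder \cite{CF} identified its expansion on the disc with
Kontsevich's star product \cite{K}. The same product enters the quantum BFV charge of
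Cattaneo, Mnev and Reshetikhin \cite{CMR}.

The coefficients of this expansion are multiple zeta values, and have been tabulated
through order $\hbar^{6}$ \cite{BPP}. All-order answers are known for constant and
linear brackets \cite{K,Sh}, and for the commutation relations of toric brackets
\cite{LP}. The work closest to ours is that of Engeli \cite{Engeli}, who treated the
bracket corresponding to a $\sinh$ potential. By counting graphs, he fixed the relations
up to an unknown power series in $\hbar$, which for that potential can be absorbed in
the generators. For a general potential, the same ambiguity is an unknown differential
operator acting on the potential, and it would change the theory.

In this work we determine that operator and then compute the amplitude. Let $V=W'$ be
any smooth potential, and let $B,B_{\pm}$ be the components of the Background field. We
will prove that, to all orders,
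\begin{equation}
[B,B_{\pm}]_{\star}=\pm\hbar B_{\pm},\qquad [B_{+},B_{-}]_{\star}=\hbar V(B),
\label{I1}
\end{equation}
and that the disc amplitude of a compactly supported function of $B$ and of the quantum
Casimir $\hC$ is
\begin{equation}
\big\langle F_{\star}(B,\hC)\big\rangle=\int_{c\geq W(b)}db\,dc\;
\frac{\hbar\partial_{b}/2}{\sinh(\hbar\partial_{b}/2)}\,F(b,c).
\label{I2}
\end{equation}
Any number of further insertions of $B$ and $B_{\pm}$ reduces to this case. Throughout,
the path integral means the Feynman expansion of \cite{CF}, which uses the Lorenz gauge,
and identities are between formal series in $\hbar$ unless stated otherwise.

In the next section we recall the action and its constraints. In section $3$ we describe
the expansion on the disc and the known results that we use. Equation (\ref{I1}) is
proved in section $4$ and equation (\ref{I2}) in section $5$. In section $6$ we
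specialize to quadratic gravity, and in section $7$ we include dynamical torsion.
Section $8$ contains our final remarks.

\section{Two-dimensional Polynomial $BF$ Action}

We work in Euclidean signature and absorb the length parameter of \cite{Val} in the
zweibein. The action is then
\begin{equation}
S=\int\left[B\,d\omega+B_{a}\left(de^{a}+\epsilon^{a}_{\;\,b}\,\omega\wedge e^{b}\right)
-\frac{1}{2}V(B)\,\epsilon_{ab}\,e^{a}\wedge e^{b}\right],
\label{A1}
\end{equation}
with $a=0,1$ and $\epsilon_{01}=1$. Quadratic gravity corresponds to
$V=B-2\kappa^{2}B^{2}$. Until section $6$, $V$ is an arbitrary real smooth function and
$W$ is a primitive of $V$.

Let us collect the fields as $B_{I}=(B_{0},B_{1},B)$ and $A^{I}=(e^{0},e^{1},\omega)$.
Then $S=\int(B_{I}dA^{I}-\frac{1}{2}\pi_{IJ}A^{I}\wedge A^{J})$, where
$\pi_{IJ}=\{B_{I},B_{J}\}$ is the Poisson structure on $\mathbb{R}^{3}$ given by
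\begin{equation}
\{B,B_{a}\}=\epsilon_{ab}B_{b},\qquad\{B_{0},B_{1}\}=V(B).
\label{A2}
\end{equation}
The secondary constraints of \cite{Val} and their canonical brackets are
\begin{equation}
\mathcal{G}_{I}=\partial_{1}B_{I}-\pi_{IJ}A_{1}^{J},\qquad
\{\mathcal{G}_{I}(x),\mathcal{G}_{J}(y)\}_{\rm can}
=-\frac{\partial\pi_{IJ}}{\partial B_{K}}\,\mathcal{G}_{K}\,\delta(x-y).
\label{A3}
\end{equation}
The only non-constant structure function is $V'(B)$, equal to $1-4\kappa^{2}B$ for
quadratic gravity.

It is convenient to define $B_{\pm}=(B_{0}\pm iB_{1})/\sqrt{2}$ and $Y=B_{+}B_{-}\geq0$.
In these variables,
\begin{equation}
i\pi=B_{+}\,\partial_{B}\wedge\partial_{+}-B_{-}\,\partial_{B}\wedge\partial_{-}
+V(B)\,\partial_{+}\wedge\partial_{-}.
\label{A4}
\end{equation}
The function $C=Y+W(B)$ is a Casimir, the conserved mass of the classical solutions.
Note also that $\pi$ is divergence-free for the measure $d^{3}B=dB_{0}\,dB_{1}\,dB$.

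\section{Path Integral on the Disc}

We represent the disc by the upper half-plane $\mathbb{H}$ and require the pull-back of
$A^{I}$ to the boundary to vanish. Functions of $B_{I}$ on the boundary are then BRST
invariant. With the field fixed at infinity, the expectation value of two such
insertions is the star product \cite{CF}
\begin{equation}
f\star g=fg+\frac{i\hbar}{2}\{f,g\}+O(\hbar^{2}).
\label{P1}
\end{equation}
Its term of order $\hbar^{k}$ is a sum over graphs with $k$ bulk vertices and two
boundary vertices, which carry $f$ and $g$. Each bulk vertex carries $\pi$ and emits two
edges, neither of which ends on the vertex itself. An edge from $p$ to $q$
differentiates the function at $q$ and contributes the form $d\varphi(p,q)/2\pi$, where
\begin{equation}
\varphi(p,q)=\arg(q-p)-\arg(q-\bar{p}).
\label{P2}
\end{equation}
The product of these forms is integrated over all positions, with the boundary points
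ordered, modulo real translations and dilations. These integrals converge absolutely.
The product $\star$ is associative and covariant under linear changes of the $B_{I}$
\cite{K}.

The disc amplitude is obtained by integrating over the value at infinity \cite{FS},
\begin{equation}
\langle f_{1}\star\dots\star f_{N}\rangle\equiv
\frac{1}{2\pi}\int d^{3}B\;f_{1}\star\dots\star f_{N},
\label{P3}
\end{equation}
where at least one insertion has compact support. We will use three known results.

\begin{itemize}
\item[(a)] A \emph{wheel} is an oriented cycle of $k\geq2$ bulk vertices, each of which
sends its second edge to one further bulk vertex $z$. Its integral at fixed $z$
vanishes. For even $k$ this is Shoikhet's theorem \cite{Sh}. For odd $k$ it follows by
reflection in the vertical line through $z$.
\item[(b)] For linear $\pi$, the polynomials with the product $\star$ form the
enveloping algebra of the Lie bracket $i\hbar\{\,,\}$. The isomorphism that fixes the
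linear functions is symmetrization, composed with the constant-coefficient operator
whose symbol is $\det^{1/2}[\sinh(\mathrm{ad}/2)/(\mathrm{ad}/2)]$ \cite{K,Sh}.
\item[(c)] For divergence-free $\pi$ we have $\int d^{3}B\,f\star g=\int d^{3}B\,fg$
whenever $f$ or $g$ has compact support \cite{FS}. In particular,
$\langle f\star g\rangle=\langle g\star f\rangle$.
\end{itemize}

Let us now count graphs, as was done in \cite{Engeli} for the $\sinh$ potential. We
call the vertices coming from the first two terms of (\ref{A4}) \emph{rotation
vertices}, and those coming from the third \emph{potential vertices}. Suppose that the
insertions are functions of $B$ times monomials in $B_{\pm}$, with $p$ factors $B_{+}$
and $q$ factors $B_{-}$ in total. A rotation vertex supplies one factor $B_{\pm}$ and
one derivative $\partial_{\pm}$ of the same sign. A potential vertex supplies both
derivatives and no such factor. Therefore a graph with $m$ potential vertices vanishes
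unless $m\leq\min(p,q)$, and otherwise gives
\begin{equation}
B_{+}^{p-m}B_{-}^{q-m}\times(m\text{ factors among }V,V',V'',\dots)
\times(\text{derivatives of the inserted functions}).
\label{P4}
\end{equation}
Furthermore, an edge $\partial_{B}$ can end only on a potential vertex or on an
insertion.

If $p=0$ or $q=0$, the product does not depend on $V$. We may then compute it at $V=0$,
where $\pi$ is linear. In that Lie algebra, the adjoint action of
$tB+t_{+}B_{+}+t_{-}B_{-}$ has eigenvalues $0,\pm\hbar t$. Hence (b) gives, for every
$V$,
\begin{equation}
[B,B_{\pm}]_{\star}=\pm\hbar B_{\pm},\qquad g(B)=(Jg)_{\star}(B),\qquad
J\equiv\frac{\sinh(\hbar\partial_{b}/2)}{\hbar\partial_{b}/2}.
\label{P5}
\end{equation}
Here $g_{\star}(B)$ is the function $g(b)$ of the element $B$ in the star algebra, so
that $b^{2}$ gives $B\star B$. The definition for smooth functions is in the Appendix.
The first relation implies
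\begin{equation}
B_{\pm}\star g_{\star}(B)=g_{\star}(B\mp\hbar)\star B_{\pm}.
\label{P6}
\end{equation}

\section{Quantum Constraint Algebra}

It remains to find the commutator of $B_{+}$ and $B_{-}$, inserted at points $x_{+}$
and $x_{-}$. By (\ref{P4}) there is at most one potential vertex. If there is none, an
edge $\partial_{B}$ has nowhere to end, and only the empty graph survives. If there is
one, at $z$, every rotation vertex sends its edge $\partial_{B}$ to $z$. Consequently,
\begin{equation}
B_{+}\star B_{-}=Y+\sum_{k\geq1}a_{k}\hbar^{k}\,W^{(k)}(B),
\label{Q1}
\end{equation}
with numbers $a_{k}$ that do not depend on $W$.

In a graph with one potential vertex, every factor $B_{+}$ is differentiated exactly
once. Each rotation vertex carrying $B_{+}$ thus has one incoming and one outgoing edge
$\partial_{+}$. These edges form a single chain
\begin{equation}
z\rightarrow w_{1}\rightarrow\dots\rightarrow w_{r}\rightarrow x_{+},\qquad r\geq0,
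\label{Q2}
\end{equation}
together with disjoint cycles. Each cycle, with its edges $\partial_{B}$, is a wheel
centered at $z$. The same holds for the edges $\partial_{-}$.

The product $B_{+}\star B_{-}$ is an integral over $x_{+}<x_{-}$. The opposite product
is the integral of the same form over $x_{-}<x_{+}$, with the opposite orientation. In
the commutator, therefore, $x_{+}$ and $x_{-}$ run independently over the whole real
line. We use translations and dilations to set $z=i$.

The vertices of a wheel appear in no other edge, so their integral factors out and
vanishes by (a). Now suppose that the chain (\ref{Q2}) has $r\geq1$. The point $x_{+}$
appears only in $d\varphi(w_{r},x_{+})$, whose integral over $x_{+}$ is the constant
$2\pi$. After this integration, $w_{r}$ appears in just two edges. Writing $w_{0}=z$,
its integral is
\begin{equation}
\int_{w\in\mathbb{H}}d\varphi(w_{r-1},w)\wedge d\varphi(w,z)=0.
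\label{Q3}
\end{equation}
This is one of Kontsevich's vanishing identities \cite{K}, and we include a proof in the
Appendix. Related arguments appear in the study of the Duflo map on Lie algebra
cohomology \cite{PT}. The same reasoning applies to the chain ending at $x_{-}$. Only
the graph without rotation vertices is left, and its value is fixed by (\ref{P1}):
\begin{equation}
[B_{+},B_{-}]_{\star}=\hbar V(B).
\label{Q4}
\end{equation}
Together with (\ref{P5}), this proves (\ref{I1}).

Let us apply this result to the constraints. It is shown in \cite{CMR} that the quantum
BFV charge of a Poisson sigma model, including all its loop corrections, is the
standard-ordered quantization of
\begin{equation}
\oint\left(\mathbb{B}_{I}\,d\mathbb{A}^{I}
+\frac{1}{2}\Pi_{IJ}(\mathbb{B})\,\mathbb{A}^{I}\mathbb{A}^{J}\right),\qquad
\Pi_{IJ}=\frac{1}{i\hbar}[B_{I},B_{J}]_{\star}.
\label{Q5}
\end{equation}
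The superfields $\mathbb{A}^{I}$ and $\mathbb{B}_{I}$ combine the canonical variables
with the ghosts and their momenta. Up to sign conventions, replacing $\Pi$ by $\pi$
gives the classical BRST charge of the constraints (\ref{A3}). We have just shown that
$\Pi=\pi$. Therefore, \emph{for every potential, the constraints and structure functions
in the quantum BFV charge are the classical ones, to all orders in $\hbar$.}

The function $V(B)$ in (\ref{Q4}) is built with the ordinary product. To express it in
the star algebra, we use (\ref{P5}) and $\hbar JW'(b)=W(b+\hh)-W(b-\hh)$:
\begin{equation}
[B_{+},B_{-}]_{\star}=W_{\star}(B+\hh)-W_{\star}(B-\hh).
\label{Q6}
\end{equation}
This allows us to define the quantum Casimir in two equivalent ways,
\begin{equation}
\hC\equiv B_{+}\star B_{-}+W_{\star}(B-\hh)=B_{-}\star B_{+}+W_{\star}(B+\hh).
\label{Q7}
\end{equation}
By (\ref{P6}), $\hC$ commutes with $B$ and $B_{\pm}$. It is then central. Indeed, the
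lowest non-zero order of the derivation $[\hC,\cdot\,]_{\star}$ would be a vector field
that annihilates all three coordinates. Equations (\ref{P6}) and (\ref{Q7}) are the
relations of a generalized Weyl algebra \cite{Smith}.

From (\ref{P5}) and (\ref{Q1}), the Casimir has the form
\begin{equation}
\hC=Y+W(B)+\sum_{k\geq1}a'_{k}\hbar^{k}\,W^{(k)}(B),
\label{Q8}
\end{equation}
with $a'_{k}$ independent of $W$. It is the only expression of this form that is central
for all $W$. The difference of two such expressions is a function of $B$ commuting with
$B_{+}$, hence a constant for every $W$, so its coefficients vanish.

\section{Exact Disc Amplitude}

Let $F(b,c)$ be smooth with compact support. Then $F_{\star}(B,\hC)$ has compact support
in $\mathbb{R}^{3}$, since $B$ and $Y=C-W(B)$ are bounded on it. We define
\begin{equation}
\sigma(F)\equiv\big\langle(JF)_{\star}(B,\hC)\big\rangle,
\label{D1}
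\end{equation}
so that (\ref{I2}) is the statement $\sigma(F)=\int_{c\geq W(b)}F\,db\,dc$. We will
first find the general form of $\sigma$, and then fix it using (c).

For rotation-invariant integrands, $d^{3}B/2\pi$ becomes $db\,dc$ on the region
$c\geq W(b)$, where $b=B$ and $c=C$. By the Appendix,
\begin{equation}
\sigma(F)=\sum_{k}\hbar^{k}\sum_{i,j}\int_{c\geq W(b)}db\,dc\;
P_{ijk}\big(c-W,W',W'',\dots\big)\,\partial_{b}^{i}\partial_{c}^{j}F.
\label{D2}
\end{equation}
The sum is finite at each order. Each $P_{ijk}$ is a homogeneous polynomial of degree
$j$ whose coefficients do not depend on $W$.

We integrate by parts $j$ times in $c$. By homogeneity, $\partial_{c}^{j}P_{ijk}$ is a
number. The remaining integrals with $i\geq1$ are boundary terms, since
\begin{equation}
\int_{c\geq W(b)}db\,dc\;\partial_{b}G=\int db\;W'(b)\,G\big(b,W(b)\big).
\label{D3}
\end{equation}
On the curve $c=W(b)$ we have $\partial_{b}=d/db-W'\partial_{c}$. Integrating by parts
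along the curve therefore removes all derivatives $\partial_{b}$ from the boundary
terms. We arrive at
\begin{equation}
\sigma(F)=\nu\int_{c\geq W(b)}db\,dc\;F
+\sum_{j}\int db\;R_{j}(W',W'',\dots)\,(\partial_{c}^{j}F)\big(b,W(b)\big).
\label{D4}
\end{equation}
Here $\nu$ is a series in $\hbar$ with numerical coefficients. At each order the $R_{j}$
are finitely many polynomials. Neither $\nu$ nor the coefficients of the $R_{j}$ depend
on $W$.

Now we use the cyclicity of the amplitude. For compactly supported $H(b,c)$, set
$K=(c-W(b))H$ and $G=H_{\star}(B+\hh,\hC)$. Equations (\ref{P6}) and (\ref{Q7}) give
\begin{equation}
G\star B_{-}\star B_{+}=K_{\star}(B+\hh,\hC),\qquad
B_{+}\star G\star B_{-}=K_{\star}(B-\hh,\hC).
\label{D5}
\end{equation}
These two elements have the same amplitude by (c). The same difference equation governs
the traces on generalized Weyl algebras studied in \cite{EKRS}. Since
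$K(b+\hh,c)-K(b-\hh,c)=\hbar J\partial_{b}K$, we obtain
\begin{equation}
\sigma(\partial_{b}K)=0.
\label{D6}
\end{equation}
The first term of (\ref{D4}) does not contribute to (\ref{D6}), because of (\ref{D3})
and the vanishing of $K$ on the curve.

Suppose that some $R_{j}$ is non-zero at a given order in $\hbar$, and let $m$ be the
largest such $j$. Choose $K=(c-W(b))^{m+1}h(b)$ near the curve, with $h$ of compact
support. On the curve, $\partial_{c}^{j}\partial_{b}K$ vanishes for $j<m$ and equals
$-(m+1)!\,W'h$ for $j=m$. Hence $\int db\,R_{m}W'h=0$ for all $h$ and all $W$. The
derivatives of $W$ at a point are arbitrary, so $R_{m}W'$ is the zero polynomial. This
contradicts $R_{m}\neq0$, and all the $R_{j}$ vanish.

To find $\nu$ we may set $W=0$. Functions of $B_{\pm}$ alone then multiply pointwise,
because an edge $\partial_{B}$ has nowhere to end. Thus $\hC=Y$ and
$f_{\star}(\hC)=f(Y)$. For $F=g(b)f(c)$, equations (\ref{P5}) and (c) give
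\begin{equation}
\sigma(F)=\big\langle g(B)\star f(Y)\big\rangle=\int db\,g(b)\int_{0}^{\infty}dc\,f(c).
\label{D7}
\end{equation}
To apply (c) here, we multiply $g(B)$ by a cutoff in $Y$ equal to one near the support
of $f$. This does not change the product, which is local. Therefore $\nu=1$, and
(\ref{I2}) is proved.

Finally, let us add insertions $B_{\varepsilon_{1}},\dots,B_{\varepsilon_{N}}$, with
$\varepsilon_{k}=\pm1$, and define $s_{k}=\varepsilon_{1}+\dots+\varepsilon_{k}$. The
amplitude vanishes by rotation invariance unless $s_{N}=0$. In that case the word
contains two adjacent letters of opposite sign, one of which has $\varepsilon_{k}=+1$.
We replace the pair using (\ref{Q7}) and move the result to the left using (\ref{P6}).
For either order of the pair, this produces the factor
$\hC-W_{\star}(B-\hbar s_{k}+\hh)$. The remaining letters keep their values of $s$, so
we can repeat the step. Therefore, \emph{for every smooth potential and to all orders,}
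\begin{equation}
\big\langle F_{\star}(B,\hC)\star B_{\varepsilon_{1}}\star\dots\star
B_{\varepsilon_{N}}\big\rangle
=\delta_{s_{N},0}\int_{c\geq W(b)}\!\!db\,dc\;J^{-1}\Big\{F(b,c)
\prod_{k:\,\varepsilon_{k}=+1}\big[c-W(b-\hbar s_{k}+\hh)\big]\Big\}.
\label{D8}
\end{equation}
Insertions of $B$ or $\hC$ at other positions are absorbed in $F$ by (\ref{P6}). Notice
that the unknown numbers $a_{k}$ of (\ref{Q1}) have dropped out.

\section{Amplitudes and Mass Spectrum of Quadratic Gravity}

We now take $W=\frac{1}{2}B^{2}-\frac{2}{3}\kappa^{2}B^{3}$ with $\kappa\neq0$. The
relation (\ref{Q6}) becomes
\begin{equation}
[B_{+},B_{-}]_{\star}=\hbar\left(B-2\kappa^{2}B\star B-\frac{\kappa^{2}\hbar^{2}}{6}\right).
\label{R1}
\end{equation}
Assign degree $1$ to $B$ and degree $3/2$ to $B_{\pm}$. Every vertex lowers the degree
by at least one, so the star product of two polynomials is a finite sum, and $\hbar$ may
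be taken to be a positive number. For the same reason, the ordered star monomials in
$B_{+},B,B_{-}$ are a basis of the polynomials. Hence the commutators in (\ref{P5}) and
(\ref{R1}) are a complete set of relations.

For $0<c<1/(24\kappa^{4})$, the equation $W(b)=c$ has three real roots
$\beta_{-}<\beta_{+}<\beta_{3}$. The interval $[\beta_{-},\beta_{+}]$ describes a
spherical leaf of symplectic area $2\pi a$, where $a=\beta_{+}-\beta_{-}$. Solving
$W(\beta_{+})=W(\beta_{-})$, we find
\begin{equation}
\beta_{\pm}=\frac{1-s}{4\kappa^{2}}\pm\frac{a}{2},\qquad
\beta_{3}=\frac{1+2s}{4\kappa^{2}},\qquad
s\equiv\sqrt{1-\tfrac{4}{3}\kappa^{4}a^{2}},
\label{R2}
\end{equation}
and $\beta_{+}<\beta_{3}$ means $a<3/(4\kappa^{2})$. From $c=W(\beta_{3})$ we get
\begin{equation}
c(a)=\frac{(1-s)(1+2s)^{2}}{48\kappa^{4}},\qquad c'(a)=\frac{a\,(4s^{2}-1)}{12s}>0.
\label{R3}
\end{equation}

Let $f(c)$ have compact support in this range of $c$. We select the spheres with a
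cutoff in $b$, equal to one near $[\beta_{-},\beta_{+}]$ and zero near
$[\beta_{3},\infty)$, which we leave implicit. Formula (\ref{D8}) gives, for example,
\begin{eqnarray}
\big\langle f_{\star}(\hC)\star e_{\star}^{tB}\big\rangle & = &
\int dc\,f(c)\;\frac{\hbar\left(e^{t\beta_{+}}-e^{t\beta_{-}}\right)}{2\sinh(\hbar t/2)},
\label{R4}\\
\big\langle f_{\star}(\hC)\star B_{+}\star B_{-}\big\rangle & = &
\int dc\,f(c)\;\frac{s\,a\,(a^{2}-\hbar^{2})}{12}.
\label{R5}
\end{eqnarray}
In the second line we used
$J^{-1}e^{-\hbar\partial_{b}/2}=1-\hh\partial_{b}+\frac{\hbar^{2}}{12}\partial_{b}^{2}+O(\partial_{b}^{4})$,
together with $\int_{\beta_{-}}^{\beta_{+}}(c-W)\,db=sa^{3}/12$ and
$V(\beta_{+})-V(\beta_{-})=sa$.

These amplitudes have a Hilbert space interpretation. Suppose that $a=n\hbar$ for a
positive integer $n$, and set $c_{n}=c(n\hbar)$ and
$b_{k}=\beta_{-}+(k-\frac{1}{2})\hbar$, for $k=1,\dots,n$. The operators
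\begin{equation}
B|k\rangle=b_{k}|k\rangle,\qquad
B_{+}|k\rangle=\sqrt{c_{n}-W(b_{k}+\hh)}\;|k+1\rangle,\qquad B_{-}=B_{+}^{\dagger}
\label{R6}
\end{equation}
satisfy (\ref{P6}) and (\ref{Q7}) with $\hC=c_{n}$. They form an irreducible unitary
representation of dimension $n$. The condition $a=n\hbar$ is the integrality condition
of \cite{SS}. It is thus reproduced by the exact boundary algebra, with the classical
function $c(a)$ and no loop corrections.

For a polynomial $P$, the integral of $J^{-1}P$ over an interval of length $\hbar$ is
$\hbar$ times the value of $P$ at the midpoint. Adding the $n$ intervals gives
\begin{equation}
\int_{\beta_{-}}^{\beta_{+}}db\;J^{-1}P(b,c_{n})=\hbar\sum_{k=1}^{n}P(b_{k},c_{n})
=\hbar\,\mathrm{Tr}_{n}\,P(B,\hC).
\label{R7}
\end{equation}
For smooth $F$, the same relation holds as an asymptotic series, uniformly in $n$, by
the Euler-Maclaurin formula. Let $F$ have compact support in the region
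$0<c<1/(24\kappa^{4})$, $b<1/(2\kappa^{2})$, and write $dc=c'(a)\,da$ in (\ref{I2}).
Each coefficient of the resulting integrand is smooth and compactly supported in $a$. By
Poisson summation, its integral equals its Riemann sum with step $\hbar$, up to
$O(\hbar^{\infty})$. Therefore, \emph{the loop expansion is the asymptotic expansion, as
$\hbar\rightarrow0$, of a finite sum with positive weights:}
\begin{equation}
\big\langle F_{\star}(B,\hC)\big\rangle\sim
\hbar^{2}\sum_{0<n\hbar<3/(4\kappa^{2})}c'(n\hbar)\;\mathrm{Tr}_{n}\,F(B,\hC).
\label{R8}
\end{equation}
As $\kappa\rightarrow0$ at fixed $n$, we have $c_{n}\rightarrow\hbar^{2}n^{2}/8$ and
$c'(n\hbar)\rightarrow n\hbar/4$. These are the shifted Casimir and, up to
normalization, the Plancherel weight of $SU(2)$, as expected for the pure $BF$ model.

\section{Dilaton Theories with Dynamical Torsion}

Dynamical torsion is introduced by replacing $V(B)$ in (\ref{A1}) with a function
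$\mathcal{V}(B,Y)$. The commutators are then corrected. For $\mathcal{V}=\alpha Y$,
functions of $B_{\pm}$ multiply as on the plane with a toric bracket, and the expansion
given in \cite{LP} yields
$[B_{+},B_{-}]_{\star}=(\alpha\hbar-\alpha^{3}\hbar^{3}/24+\dots)Y$. Nevertheless, we
can still determine the algebra exactly.

We assume that there is a global smooth Casimir $C(B,Y)$, with
\begin{equation}
\partial_{B}C=\mathcal{V}\,\partial_{Y}C,\qquad\partial_{Y}C>0,\qquad
C\rightarrow\infty\ \text{ as }\ Y\rightarrow\infty,
\label{T1}
\end{equation}
and we define $W(B)\equiv C(B,0)$. This covers the standard family
$\mathcal{V}=V(B)+U(B)Y$ \cite{GKV}, for which $C=e^{Q}Y+W$, with $Q'=U$ and
$W'=e^{Q}V$. Let $\pi_{0}$ be the structure (\ref{A4}) with potential $W'$, and let
$\pi$ be the structure with potential $\mathcal{V}$.

Classically, the two are related by a change of target space variables (see, for
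instance, \cite{VV}). For $0\leq u\leq1$, write
\begin{equation}
C_{u}\equiv(1-u)(Y+W)+uC=W+Y\,m_{u}(B,Y).
\label{T2}
\end{equation}
By (\ref{T1}), $m_{u}$ is smooth and positive, and
$\phi_{u}:(B,B_{\pm})\mapsto(B,\sqrt{m_{u}}\,B_{\pm})$ is a diffeomorphism of
$\mathbb{R}^{3}$, with $\phi_{0}$ the identity. The structure
$\pi_{u}\equiv\phi_{u}^{*}\pi_{0}$ has Casimir $C_{u}$.

We claim that $\pi_{1}=\pi$. The variables $B'_{\pm}=\sqrt{m_{1}}\,B_{\pm}$ satisfy
$i\{B,B'_{\pm}\}=\pm B'_{\pm}$ for the bracket $\pi$. Since $C=B'_{+}B'_{-}+W$, the
equation $\{C,B'_{-}\}=0$ then gives $i\{B'_{+},B'_{-}\}=W'(B)$, which proves the claim.
Defining the vector field $\xi_{u}$ by $\partial_{u}\phi_{u}^{*}=\xi_{u}\phi_{u}^{*}$,
we have $\partial_{u}\pi_{u}=\mathcal{L}_{\xi_{u}}\pi_{u}$ and
$\partial_{u}C_{u}=\xi_{u}C_{u}$.

To lift this to the quantum theory we use Kontsevich's formality theorem \cite{K}. For a
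function or vector field $\gamma$, let $\mathcal{U}_{\pi}(\gamma)=\gamma+O(\hbar)$ be the
sum of graphs in which one bulk vertex carries $\gamma$ and all the others carry $\pi$.
Set $D_{u}=\mathcal{U}_{\pi_{u}}(\xi_{u})$ and $\hC_{u}=\mathcal{U}_{\pi_{u}}(C_{u})$.
The theorem implies that $\hC_{u}$ is central for the product $\star_{u}$ of $\pi_{u}$,
and that
\begin{equation}
\partial_{u}(f\star_{u}g)=D_{u}(f\star_{u}g)-D_{u}f\star_{u}g-f\star_{u}D_{u}g,\qquad
\partial_{u}\hC_{u}=D_{u}\hC_{u}.
\label{T3}
\end{equation}
These equations say that an $L_{\infty}$ morphism maps gauge flows of Maurer-Cartan
elements to gauge flows. They follow by applying it to $\hbar\pi_{u}+\eta C_{u}$, with
$\eta$ a parameter of degree two and $\eta^{2}=0$. The term of $D_{u}$ linear in $\eta$
vanishes by degree.

The counting of section $3$ also applies to a bulk insertion, and shows that $\hC_{0}$
has the form (\ref{Q8}). By the uniqueness proved there, $\hC_{0}$ is the element
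(\ref{Q7}).

Now we solve $\partial_{u}T_{u}=D_{u}T_{u}$ with $T_{0}=1$. Writing
$T_{u}=\phi_{u}^{*}S_{u}$, the equation for $S_{u}$ has a right-hand side of order
$\hbar$ and is integrated order by order. By (\ref{T3}), both $T_{u}(f\star_{0}g)$ and
$T_{u}f\star_{u}T_{u}g$ solve $\partial_{u}y=D_{u}y$ with the same initial value, so they
are equal. In the same way, $T_{u}\hC_{0}=\hC_{u}$. Thus $T\equiv T_{1}$ is an
isomorphism of star algebras.

Let $\hB=TB$ and $E_{\pm}=TB_{\pm}$, and define functions of $\hB$ through $T$.
Transporting the results of section $4$, we conclude that \emph{for every interaction
satisfying (\ref{T1}), the boundary algebra is isomorphic to the torsion-free one with
$W(B)=C(B,0)$, and}
\begin{equation}
[\hB,E_{\pm}]_{\star}=\pm\hbar E_{\pm},\qquad
E_{\pm}\star E_{\mp}=\mathcal{U}_{\pi}(C)-W_{\star}(\hB\mp\hh).
\label{T4}
\end{equation}
The functional $\langle T^{-1}\,\cdot\,\rangle$ is a trace on this algebra, and it is
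given by (\ref{D8}). Its classical limit is integration with the invariant measure
$\partial_{Y}C\,d^{3}B/2\pi$.

As an example, take constant $U=\alpha$, which includes the model of $R^{2}$ gravity
with torsion of Katanaev and Volovich \cite{KV}. Define
$Z_{+}=e_{\star}^{-\alpha(\hB-\hbar/2)/2}\star E_{+}$ and
$Z_{-}=E_{-}\star e_{\star}^{-\alpha(\hB-\hbar/2)/2}$, so that
$Z_{\pm}=B_{\pm}+O(\hbar)$. Eliminating the Casimir from (\ref{T4}) and using
$W'=e^{\alpha B}V$, we obtain
\begin{equation}
e^{-\alpha\hbar/2}\,Z_{+}\star Z_{-}-e^{\alpha\hbar/2}\,Z_{-}\star Z_{+}
=\int_{-\hbar/2}^{\hbar/2}dv\;e^{\alpha v}\,V_{\star}(\hB+v).
\label{T5}
\end{equation}
For polynomial $V$, this is a polynomial relation whose coefficients are entire in
$\hbar$. For $V=0$ it gives the parameter $q=e^{\alpha\hbar}$, in agreement with the
result obtained by Hodge theory in \cite{LP}.

\section{Final Remarks}

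We have extended the constraint analysis of the Polynomial $BF$ action to all orders in
perturbation theory, and evaluated its disc amplitude. The structure functions of
\cite{Val} are exact for every potential. The boundary fields generate a generalized
Weyl algebra, and their integrated correlators are given by (\ref{D8}). With torsion,
the same algebra appears after a quantum change of variables.

Section $4$ does not use the reality conditions on $B_{\pm}$, so it also holds in
Lorentzian signature, with $\hbar$ replaced by $i\hbar$. Section $5$ is Euclidean, since
it uses the compactness of the rotation group.

Some questions remain open. We have worked with the gauge and boundary condition of
\cite{CF}, and have not compared the result with a direct evaluation of the
temporal-gauge integral of \cite{Val}. In the presence of torsion, the trace of section
$7$ is defined by transport, and we have not derived its measure from the path integral.
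Finally, by analogy with the pure $BF$ model, the weights in (\ref{R8}) suggest that the
spherical leaves contribute $\sum_{n}[c'(n\hbar)]^{2-2g}$, up to normalization, on a
closed surface of genus $g$. We leave this as a conjecture.

\section{Appendix: Propagator Identity and Functions of Operators}

Let us first prove (\ref{Q3}). For $p\in\mathbb{C}$, define $\theta_{p}=d\arg(w-p)$. As
forms in $w$, with $y,z\in\mathbb{H}$ possibly equal,
\begin{equation}
d\varphi(y,w)=\theta_{y}-\theta_{\bar{y}},\qquad
d\varphi(w,z)=\theta_{z}+\theta_{\bar{z}}.
\label{AP1}
\end{equation}
Under $w\rightarrow\bar{w}$, the first form is even, the second is odd, and the
orientation is reversed. The integral of their product over $\mathbb{H}$ is therefore
half of the integral over $\mathbb{C}$. For $p\neq q$, the form
$\theta_{p}\wedge\theta_{q}$ is absolutely integrable, since it has singularities of
order $|w-p|^{-1}$ and $|w-q|^{-1}$ and decays as $|w|^{-3}$. Reflection in the line
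through $p$ and $q$ preserves this form and reverses the orientation, so its integral
vanishes. For $p=q$ the form is zero. This proves (\ref{Q3}).

Next, let $F(b,c)$ be smooth. At a point $x\in\mathbb{R}^{3}$ we define
\begin{equation}
F_{\star}(B,\hC)(x)=\sum_{i,j}\frac{\partial_{b}^{i}\partial_{c}^{j}F(b,c)}{i!\,j!}
\left[(B-b)^{\star i}\star(\hC-c)^{\star j}\right](x),
\label{AP2}
\end{equation}
where $b$ and $c$ are constants in the star products and are afterwards set equal to
$B(x)$ and $C(x)$. The case of functions of $B$ alone does not involve $\hC$. Each
undifferentiated factor in the bracket is $O(\hbar)$ at $x$, and each power of $\hbar$
supplies at most two derivatives. The bracket is thus $O(\hbar^{(i+j)/2})$, and the sum
is finite at each order.

For polynomial $F$, equation (\ref{AP2}) is Taylor's formula for the commuting elements
$B$ and $\hC$. For smooth $F$, each order at a given point depends on finitely many
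derivatives of $F$, so $F$ may be replaced there by a Taylor polynomial. Hence the
identities $(FG)_{\star}=F_{\star}\star G_{\star}$, (\ref{P5}) and (\ref{P6}) extend
from polynomials to smooth functions. Shifts of the arguments by multiples of $\hbar$
are understood as Taylor series.

Finally, give degree one to each of $Y,W-c,W',W'',\dots$, and degree zero to $B-b$. By
(\ref{Q8}), $\hC-c$ has degree one. By (\ref{P4}), the star product preserves this
degree, because each potential vertex trades one factor $Y$ for one derivative of $W$.
Setting $b=B(x)$ and $c=C(x)$ turns $B-b$ into $0$ and $W-c$ into $-Y$. At each order in
$\hbar$, the bracket in (\ref{AP2}) is therefore a homogeneous polynomial of degree $j$
in $Y,W',W'',\dots$, with coefficients independent of $W$. The operator $J$ only adds
derivatives $\partial_{b}$ with numerical coefficients, and we obtain (\ref{D2}).

\end{document}
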